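# The full integral monodromy group and the Hilbert period map of the Winger pencil

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let G ≅ A₅ be the icosahedral group. In Klein's coordinates, the Winger pencil of G-invariant plane sextics is

$$C_t:\quad (x_0^2+x_1x_2)^3+t\,x_0\,(x_0^5-5x_0^3x_1x_2+5x_0x_1^2x_2^2+x_1^5+x_2^5)=0 .$$

The members at t = −1, 27/5, ∞ are nodal. The member C₀ is a triple conic, which can be replaced by a smooth curve after a base change. All other members are smooth of genus ten. Put B = P¹∖{−1, 27/5, ∞} and B° = B∖{0}.

Let H = H₁(C_t, Z), and let Γ ⊂ Sp(H) be the monodromy group over B°. We write φ = (1+√5)/2, O = Z[φ] and R = Z[√5].

### Known results

Zi [Z1] proved that the moduli stack of smooth genus ten curves with a faithful G-action has two components, exchanged by an outer automorphism of G. Each is given by the pencil over B, with C₀ replaced as above. He also showed that H⊗Q ≅ V²⊕E², where V and E are the rational irreducible representations of dimensions 4 and 6.

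The two summands have been studied separately.

* Looijenga and Zi [LZ] proved that the monodromy on the V-part is Γ₁(3). They also proved that its period map identifies P¹ with the completed modular curve.
* Zi [Z2] proved that the monodromy on the E-part has finite index in SL₂(R), and found with Magma that the index is 2. He showed that its period map sends B to a curve on a Hilbert modular surface.

These two projections do not determine Γ. We determine Γ itself and the integral symplectic G-module H. We also compute the second period map, which was singled out in the last remark of [LZ], and prove that it is an embedding.

### New results

Regard G as the rotation group of a regular dodecahedron. Let N ≅ Z¹⁰ be the abelian group generated by the vertices, subject to the relations [−p] = −[p]. Give it the inner product for which ten pairwise non-antipodal vertices are orthonormal. Let X ∈ End(N) send a vertex to the sum of its three neighbours. We shall see that

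$$S:=\operatorname{End}_G(N)=\mathbf Z[X]/(X^3-5X).$$

For γ ∈ SL₂(S), let γ_V ∈ SL₂(Z) and γ_E ∈ SL₂(R) be its values at X = 0 and X = √5.

We have R/2R = F₂[ε], where ε = 1+√5 and ε² = 0. Each element of SL₂(F₂[ε]) is uniquely of the form (1+εν)γ₀, with γ₀ ∈ SL₂(F₂) and ν ∈ sl₂(F₂). Sending it to

$$\sigma(\nu)=a+b+c,\qquad \nu=\begin{pmatrix}a&b\\c&a\end{pmatrix},$$

defines a surjective homomorphism χ: SL₂(R) → F₂ (see §4).

**Theorem A.** After possibly twisting the action by an automorphism of G, there is an isomorphism of symplectic G-lattices

$$H\cong N\oplus N,\qquad \langle (x,y),(x',y')\rangle=x\cdot y'-y\cdot x'.$$

It identifies the centralizer of G in Sp(H) with SL₂(S), and it identifies Γ with the group generated by

$$T_2=\begin{pmatrix}4-X^2&3-X\\-3-X&X^2-2\end{pmatrix},\quad T_3=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad T_5=\begin{pmatrix}1&0\\-X^2-2X&1\end{pmatrix}.$$

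**Theorem B.** The full monodromy group is

$$\Gamma=\{\gamma\in \mathrm{SL}_2(S):\ \gamma_V\in\Gamma_1(3),\ \chi(\gamma_E)=0\}.$$

It has index 16 in the centralizer of G, and it contains every element of the centralizer that acts trivially on H/6H. It is the fibre product of its projections Γ₁(3) and ker χ over SL₂(F₅), so it has index 120 in their product.

The complex structure on H⊗ℝ commutes with G, so it lies in SL₂(S⊗ℝ). It therefore makes A_t = (O²⊗ℝ)/O² a complex torus with an action of O. The form Tr(det/(√5φ)), with the appropriate overall sign, is a principal polarization. This gives the period map of the E-part,

$$\mathcal P:B\longrightarrow Y:=\mathrm{SL}_2(O)\backslash\mathbb H^2 .$$

Elkies and Kumar [EK] give the following birational model of Y; it is restated in [CM, §2.3]:

$$z^2=2(6250h^2-4500g^2h-1350gh-108h-972g^5-324g^4-27g^3). \tag{1}$$

The genus two curve at a general point has Igusa–Clebsch invariants

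$$(I_2:I_4:I_6:I_{10})=(24g+6:\ 9g^2:\ 81g^3+18g^2+36h:\ 4h^2)\in\mathbf P(1,2,3,5).\tag{2}$$

**Theorem C.**

1. Put λ = 1+1/t and Φ(v) = v(v−2)²−λ. For t ∈ B°, the principally polarized surface A_t is the Jacobian of y² = Φ(φx)Φ(φ⁻¹x). The surface A₀ is the Jacobian of y² = x⁶−2√5x³+1.
2. In the coordinate u = 8t/(3t−5), the map 𝒫 is
$$g=-\frac{u^2-5u+9}{30},\qquad h=\frac{(u-1)^2(3u-8)^2(27-7u)}{200000},$$
$$z=\pm\frac{\sqrt5}{800}\,u(u-1)(13u^3-118u^2+345u-320),$$
with a sign independent of u.
3. The map 𝒫: B → Y is a closed embedding.

Thus a strong Torelli theorem holds for the E-part, with no level structure.

The proofs use [Z1], the model (1)–(2), and classical theorems quoted where they are needed. They do not use [Z2]. Farb and Looijenga [FL] used vanishing cycles on polyhedral models for the related Wiman–Edge pencil. The functional σ also occurs in Stover's description [St] of the monodromy of that pencil.

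## 2. One model for all the vanishing cycles

Call the edges, vertices and faces of the dodecahedron *cells of type* 2, 3 and 5 respectively. Write −x for the cell antipodal to x. For cells x, y of different types, put

* ι(x,y) = 1 if x and y are incident;
* ι(x,y) = −1 if x and −y are incident;
* ι(x,y) = 0 otherwise.

The group G acts simply transitively on the incident pairs of any two given types.

Fix a flag (x₂,x₃,x₅), and let {i,j,m} = {2,3,5} throughout this section. Let s_m be the reflection fixing x_i and x_j, and put g_m = −s_m ∈ G. The three involutions g_m generate G. Both g_i and g_j send x_m to −x_m, and they generate the stabilizer of {±x_m}, which has order 2m.

The product of the three g_m, in any order, is minus a Coxeter element of type H₃. A Coxeter element has eigenvalues −1 and e^{±πi/5}, so this product has order 5.

On the sphere, take a triangle Δ whose sides are labelled 2, 3, 5 counterclockwise. Let b_m be the vertex opposite side m, and let b_∞ be a point outside Δ. Let Σ be the G-cover branched at these four points, with monodromy g_m around b_m as seen from inside Δ. It has branching type (2,2,2,5), hence genus ten. Choose the lift Δ̃ of Δ whose vertex over b_m is fixed by g_m for each m.

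The preimage of side m is a disjoint union of circles. The circle containing a side of Δ̃ has stabilizer ⟨g_i,g_j⟩, and both generators reverse its orientation. Orient it by ∂Δ̃ and call it δ_{x_m}. The rule δ_{gx} = gδ_x then defines an oriented circle δ_x for every cell x, with δ_{−x} = −δ_x.

**Lemma 1.** Circles of the same type have intersection number zero. If x, y have types (2,3), (3,5) or (5,2), then ⟨δ_x,δ_y⟩ = ι(x,y).

*Proof.* Distinct circles of the same type are disjoint. Circles of types i and j meet only over b_m, where they cross transversally. At the corner of Δ̃, the crossing has sign +1 in the stated cyclic order. All other crossings are G-translates of this one, which has stabilizer ⟨g_m⟩. So the crossings correspond bijectively to the incident pairs (x,y), taken modulo (x,y) ∼ (−x,−y). ∎

Let D_m be the product of the Dehn twists about the 30/m circles of type m. We may take it to be G-equivariant. With a suitable convention for the direction of twisting, it acts on homology by

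$$v\longmapsto v+\sum_{\pm x\text{ of type }m}\langle\delta_x,v\rangle\,\delta_x ,\tag{3}$$

with one term for each antipodal pair.

**Lemma 2.** The classes D₂, D₃, D₅ generate the group Mod^G(Σ) of G-equivariant mapping classes.

*Proof.* The mapping class group of the sphere fixing b_∞ and permuting the b_m is PSL₂(Z). Since G has trivial centre, Mod^G(Σ) is identified with the subgroup Π that preserves the isomorphism class of the G-cover.

Let τ_m be the half twist along side m. Over a disc neighbourhood of that side, Σ is a union of annuli. Each is an m-fold cyclic cover of the annulus that doubly covers the disc. Hence D_m covers τ_m^m. Put Π′ = ⟨τ₂², τ₃³, τ₅⁵⟩ ⊂ Π.

*The index of Π is at least 10.* For suitable standard generators, τ_m changes the monodromy triple (g_i,g_j,g_m) into (g_ig_jg_i,g_i,g_m). An element conjugating one triple to the other centralizes both g_m and their common product, of order 5. It is therefore trivial, which would force g_i = g_j. So τ_m ∉ Π.

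Since m is prime, τ_m has a cycle of length m on PSL₂(Z)/Π. The three half twists are conjugate, so each has cycles of lengths 2, 3 and 5.

*The index of Π′ is at most 10.* The τ_m are primitive parabolic elements at the three vertices of a Farey triangle. After conjugation in PGL₂(Z), the group Π′ is generated by

$$\alpha_2(z)=z+2,\qquad \alpha_3(z)=\frac z{3z+1},\qquad \frac1{\alpha_5(z)-1}=\frac1{z-1}-5 .$$

Consider the four Farey triangles

$$(-1,0,\infty),\quad(0,1,\infty),\quad(0,\tfrac12,1),\quad(\tfrac12,\tfrac23,1).$$

Their union is a hexagon. The map α₂ pairs its sides (−1,∞) and (1,∞), and α₃ pairs its sides (−1,0) and (1/2,0). The map α₅α₂α₃⁻¹ rotates the fourth triangle: 1/2 ↦ 1 ↦ 2/3 ↦ 1/2.

So every neighbour of the four triangles is a Π′-translate of one of them. By connectedness, the same holds for every Farey triangle. Thus Π′ has at most 3+3+3+1 orbits on the corners of Farey triangles, on which PSL₂(Z) acts simply transitively.

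The two bounds give Π′ = Π. ∎

The group Mod^G(Σ) is the orbifold fundamental group of the component of the moduli stack that contains Σ. By [Z1], after possibly twisting the action, B° is a dense open substack of this component. There are no automorphisms over B°: every automorphism of a smooth plane sextic is projective linear, and the centralizer of G in PGL₃ is trivial.

Hence π₁(B°) maps onto Mod^G(Σ). We may therefore identify H with H₁(Σ,Z), and **Γ is generated by the three transformations (3)**.

## 3. Proof of Theorem A

Let X_k ∈ End(N) send a vertex to the sum of the vertices at distance k from it. In the dodecahedral graph,

$$X^2=3+X_2,\qquad XX_2=2X+X_2+X_3 .$$

On N we have X₃ = −X₂, so X³ = 5X.

A G-endomorphism of N is determined by the image of one vertex p. The stabilizer of {±p} has three orbits on antipodal pairs of vertices, of sizes 1, 3, 6. On each orbit, the coefficients of the image are determined by any one of them. Hence 1, X, X₂ is a Z-basis of End_G(N), and S is as claimed.

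All elements of S are self-adjoint. A matrix in M₂(S) is therefore symplectic on N⊕N exactly when its determinant is 1.

For a face f, let b_f ∈ N be the sum of its vertices. For an edge e, let a_e be the sum of its endpoints. Let a′_e be the sum of the two vertices opposite e in the two faces containing e. We need three facts.

**(a)** *The thirty vectors a′_e are the thirty differences of adjacent vertices in N.*

Take as vertices (±1,±1,±1) and the cyclic permutations of (±φ⁻¹,0,±φ). If e has endpoints (±φ⁻¹,0,φ), its opposite vertices are (0,±φ,φ⁻¹). So a′_e = [p]−[p′] for the adjacent vertices p = (0,φ,φ⁻¹) and p′ = (0,φ,−φ⁻¹). Now use the transitivity of G.

**(b)** *We have b_f·a′_e = ι(f,e).*

In the same notation, only faces containing one of ±p, ±p′ can contribute. The two faces containing both p and p′ give 0. The third face at p contains e and gives 1. The third face at p′ contains −e and gives −1. The antipodal faces give the opposite values.

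**(c)** *The number a_e·a′_{e′} is symmetric in e and e′.*

It defines an invariant bilinear form on the real span of the edges modulo [−e] = −[e]. This representation is induced from a nontrivial character of a Klein four-group. It is the sum of four distinct absolutely irreducible real representations, of dimensions 3, 3, 4, 5. Every invariant bilinear form on it is therefore symmetric.

For a vertex p, a face f and an edge e, define vectors of N⊕N by

$$d_p=(p,0),\qquad d_f=(0,b_f),\qquad d_e=-(a'_e,a_e).$$

By (b), (c) and Lemma 1, we have ⟨d_x,d_y⟩ = ⟨δ_x,δ_y⟩ for all cells x, y. The d_x generate N⊕N, because b_f−a_e−a_{e′} is a single vertex when e and e′ are disjoint edges of f.

Write a basis of N⊕N as integral combinations of the d_x, and send it to the same combinations of the δ_x. This map N⊕N → H preserves the forms. Both lattices are unimodular of rank 20, so it is an isomorphism. The image of d_x has the same pairings with H as δ_x, so it equals δ_x. In particular, the isomorphism is G-equivariant.

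It remains to evaluate (3). Summing over antipodal pairs, we have for each vertex p

$$\sum_{\pm e}(a_e\cdot p)\,a_e=(3+X)p,\qquad \sum_{\pm e}(a'_e\cdot p)\,a'_e=(3-X)p,$$

$$\sum_{\pm e}(a_e\cdot p)\,a'_e=X_2\,p,\qquad \sum_{\pm f}(b_f\cdot p)\,b_f=(3+2X+X_2)p .$$

The second identity follows from (a). The others are sums over the three edges or the three faces at p. Since X₂ is self-adjoint, the third also holds with a and a′ exchanged.

Substituting these identities and X₂ = X²−3 in (3) gives the matrices T₂, T₃, T₅. ∎

## 4. Proof of Theorem B

Evaluation at X = 0 and X = √5 identifies S with {(a,b) ∈ Z×R : a ≡ b mod √5}. Therefore

$$\mathrm{SL}_2(S)=\mathrm{SL}_2(\mathbf Z)\times_{\mathrm{SL}_2(\mathbf F_5)}\mathrm{SL}_2(R).\tag{4}$$

Put

$$n_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad n_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad n_3=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},$$

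and write U⁺(x) = 1+xn₁ and U⁻(x) = 1+xn₂.

The n_i form a basis of the trace zero matrices over any commutative ring. Up to sign, they are conjugate under SL₂(Z). Modulo 2 they are permuted by SL₂(F₂), and σ(n_i) = 1 for each i. So σ is invariant under conjugation by SL₂(F₂), and χ is a homomorphism.

For an ideal 𝔞 of O, let Γ[𝔞] be the principal congruence subgroup of SL₂(O) of level 𝔞. We use two classical theorems about this group.

* If 𝔞 ≠ 0, then U⁺(𝔞) and U⁻(𝔞) generate a subgroup of finite index (Vaserstein [V]; see also Liehl [Li]).
* Every subgroup of finite index contains Γ[𝔟] for some 𝔟 ≠ 0 (Serre [Se]).

**Lemma 3.** Suppose that Λ ⊂ SL₂(O) is a subgroup normalized by SL₂(Z) and containing U⁻(𝔞), where 𝔞 ≠ 0. Then Λ ⊃ Γ[𝔞].

*Proof.* The group Λ contains the three groups 1+𝔞n_i. By the two theorems, it contains Γ[𝔟] for some nonzero 𝔟 ⊂ 𝔞.

Modulo 𝔟, each of the three groups is a product over the primes 𝔭 dividing 𝔟. If 𝔭 does not divide 𝔞, their 𝔭-components generate SL₂ of the corresponding local ring. If 𝔭 divides 𝔞, they generate each layer Γ[𝔭^k]/Γ[𝔭^{k+1}] ≅ sl₂(O/𝔭) with k ≥ v_𝔭(𝔞). So together they generate Γ[𝔞]/Γ[𝔟]. ∎

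### Step 1: the V-projection

At X = 0 we have T₅ = 1, T₃ = U⁺(1) and T₃T₂T₃⁻¹ = U⁻(−3). These matrices generate Γ₁(3), as in [LZ].

### Step 2: the E-projection

From now on, T_m denotes its value at X = √5. Put η = 2+√5, which is a unit, and c = √5η = 5+2√5. Then

$$T_2=\begin{pmatrix}-1&3-\sqrt5\\-3-\sqrt5&3\end{pmatrix},\qquad T_3=U^+(1),\qquad T_5=U^-(-c).$$

Let Γ_E be the group they generate. Applying T₂, T₅, T₃, T₂ in turn gives

$$(1,0)\mapsto(-1,-3-\sqrt5)\mapsto(-1,\eta)\mapsto(1+\sqrt5,\eta)\mapsto(0,-\eta).$$

Thus w = T₂T₃T₅T₂ satisfies

$$w\,U^+(x)\,w^{-1}=U^-(-\eta^2x).\tag{5}$$

Since 2c−η² = 1, the group Γ_E contains T₅⁻²wT₃w⁻¹ = U⁻(1). Hence it contains SL₂(Z). It also contains U⁻(Z+Zc), and Z+Zc ⊃ 4O. By Lemma 3, Γ_E ⊃ Γ[4].

Now 2R = 2Z+4O. So an element of SL₂(R) that is trivial modulo 2R is congruent modulo 4O to an element of SL₂(Z), and therefore lies in Γ_E.

Modulo 2R, the matrices T₃ and T₅ generate SL₂(F₂), and T₂ ≡ 1+ε(n₁+n₂). The conjugates of n₁+n₂ are the three nonzero elements of ker σ. Hence

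$$\Gamma_E=\ker\chi .$$

### Step 3: the kernel of the V-projection

Let K = {γ_E : γ ∈ Γ, γ_V = 1}. This is a normal subgroup of Γ_E containing T₅. By (4) it lies in Γ[√5]. We claim that

$$K=\Gamma_E\cap\Gamma[\sqrt5].\tag{6}$$

By normality, K contains U⁺(c). By (5) it then contains U⁻(cη²). Since Z+Zη² ⊃ 8O, it contains U⁻(8√5·O). Lemma 3 gives K ⊃ Γ[8√5].

To prove (6), it is now enough to show that K and Γ_E have the same image modulo 8. Call these images K₈ ⊂ Γ₈.

We have T₅ ≡ U⁻(1) modulo 4O. Modulo 2O, the group Γ_E has image SL₂(F₂), which is normally generated by T₅. Therefore Γ₈/K₈ is a 2-group. It suffices to show that every homomorphism ψ: Γ₈ → F₂ with ψ(T₅) = 0 vanishes.

Restrict ψ to Γ[4]/Γ[8] ≅ sl₂(F₄). The restriction is invariant under permutations of the n_i. Extending σ linearly to sl₂(F₄), we obtain

$$\psi(1+4\nu)=\psi_0(\sigma(\nu))$$

for an additive map ψ₀: F₄ → F₂.

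Given y ∈ F₄, choose 1+2ν ∈ SL₂(O) with

$$\nu\equiv\begin{pmatrix}y&y\\0&y\end{pmatrix}\pmod{2O}.$$

This is possible because SL₂(O) maps onto SL₂(O/4O). Modulo 2R, the matrix 1+2ν is either 1 or 1+ε(1+n₁). Both are killed by χ, so 1+2ν ∈ Γ_E.

Its square is 1+4(ν+ν²). Modulo 2O we have σ(ν) = 0 and ν² = y²·1, so σ(ν+ν²) = y². As ψ kills squares, ψ₀(y²) = 0 for all y. Thus ψ vanishes on Γ[4]/Γ[8].

It follows that ψ(U⁻(1)) = ψ(T₅) = 0. Since T₃⁻¹ is conjugate to U⁻(1) in SL₂(Z), we get ψ(T₃) = 0. Finally, T₂T₃T₅ has trace −1 and hence order 3, so ψ(T₂) = 0. This proves (6).

### Step 4: conclusion

The group Γ is contained in the fibre product of Γ₁(3) and ker χ over SL₂(F₅). Both groups project onto Γ₁(3), and by (6) they have the same kernel. Hence they are equal.

The two conditions in Theorem B depend only on γ modulo 3 and modulo 2. They define subgroups of index 8 and 2. The conditions are independent, since the element (1, U⁺(√5)) of (4) satisfies the first and violates the second. So Γ has index 16 in SL₂(S).

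Both projections map onto SL₂(F₅), which has order 120. This gives the last assertion. ∎

## 5. Proof of Theorem C(1)

For t ∈ B°, let C′_t be the quotient of C_t by the subgroup μ₅ ⊂ G that acts by (x₀:ζx₁:ζ⁻¹x₂).

### The homology of C′_t

The group μ₅ fixes the point (0:1:0) of C_t, so H → H₁(C′_t,Z) is onto. It permutes the ten antipodal pairs of vertices freely, so the group of coinvariants N_{μ₅} is free of rank two.

A basis consists of the class α of a vertex on a μ₅-invariant face and the class β of its neighbour off that face. We have

$$X\alpha=2\alpha+\beta,\qquad X\beta=\alpha-2\beta .$$

So N_{μ₅} ≅ R, with X acting as √5.

The map H_{μ₅} → H₁(C′_t,Z) is onto, is a rational isomorphism, and has torsion-free source. Hence C′_t has genus two and

$$\operatorname{Jac}(C'_t)=(R^2\otimes\mathbb R)/R^2 ,$$

with monodromy Γ_E.

The intersection form of C′_t pulls back to the form Σ_{g∈μ₅}⟨gx,y⟩ on H. So √5 is self-adjoint for it, and it equals Tr(κ·det) for some κ ∈ Q(√5).

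### An equation for C′_t

Set x₀ = 1, p = x₁x₂ and y = x₁⁵−x₂⁵. The equation of C_t gives

$$C'_t:\quad y^2=\bigl(t^{-1}(1+p)^3+5p^2-5p+1\bigr)^2-4p^5 .$$

Let v₁, v₂, v₃ be the roots of Φ. They are distinct, since disc Φ = λ(32−27λ). The numbers v_i−1 have elementary symmetric functions 1, −1, t⁻¹. Hence

$$\prod_i\bigl((v_i-1)(1+\rho^2)-(1+2\rho)\bigr)=t^{-1}(1+\rho^2)^3+5\rho^4-5\rho^2+1+2\rho^5 .$$

Multiply this identity by its image under ρ ↦ −ρ, and put p = ρ² and ξ = p/(1+p). After rescaling y, we obtain

$$C'_t:\quad y^2=G_1G_2G_3,\qquad G_i=5\xi^2+2(v_i-4)\xi+(v_i-2)^2 .$$

### The Richelot quotient

We use Richelot's theorem [BM]. A factorization of a squarefree sextic into three linearly independent quadratics G_i defines a maximal isotropic subgroup of the 2-torsion of its Jacobian. The principally polarized quotient by this subgroup is the Jacobian of

$$y^2=\prod_{i<j}(G_i'G_j-G_iG_j').$$

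Our G_i are linearly independent because the v_i are distinct. For {i,j,k} = {1,2,3} we have v_i+v_j = 4−v_k and v_iv_j = (v_k−2)². These give

$$G_i'G_j-G_iG_j'=2(v_j-v_i)(5\xi^2-5v_k\xi+v_k^2).$$

With x = √5ξ, the last factor is (φx−v_k)(φ⁻¹x−v_k). So the quotient is the Jacobian of y² = F_λ(x), where F_λ(x) = Φ(φx)Φ(φ⁻¹x).

The unordered factorization is defined over all of B°. So the kernel of the isogeny is a Γ_E-invariant subgroup of order 4 in (R/2R)².

The only such subgroup is εF₂². Indeed, εF₂² is a simple module, so any other would be an invariant complement to it. But T₂ acts trivially on εF₂² and on the quotient, and nontrivially on (R/2R)².

Since εF₂² = 2O²/2R², the quotient torus is (O²⊗ℝ)/O² = A_t. Its principal polarization is Tr(2κ·det). This differs from the one in §1 by a totally positive unit of O. Every such unit is a square, so the two polarized surfaces are isomorphic.

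Finally,

$$F_\lambda=x^6-4\sqrt5x^5+28x^4-2\sqrt5(8+\lambda)x^3+(16+12\lambda)x^2-4\sqrt5\lambda x+\lambda^2.\tag{7}$$

As λ → ∞, the sextic λ⁻²F_λ(λ^{1/3}x) tends to the squarefree sextic F_∞ = x⁶−2√5x³+1. This proves the statement for t = 0. ∎

## 6. Proof of Theorem C(2) and C(3)

For a monic sextic, write (ij) for the difference of its i-th and j-th roots. The Igusa–Clebsch invariants are

$$I_2=\sum_{15}(12)^2(34)^2(56)^2,\qquad I_4=\sum_{10}(12)^2(23)^2(31)^2(45)^2(56)^2(64)^2,$$

$$I_6=\sum_{60}(12)^2(23)^2(31)^2(45)^2(56)^2(64)^2(14)^2(25)^2(36)^2,$$

and the discriminant I₁₀. The sums run over the distinct permutations of the displayed term.

### Where g, h, z are regular

The model (1) is only birational, so we first locate an open set on which its coordinates are regular. Let Y⁰ ⊂ Y be the open set of Jacobians of smooth curves. By §5, 𝒫(B) ⊂ Y⁰.

Locally on the preimage of Y⁰ in ℍ², choose a holomorphically varying sextic model. Define meromorphic functions

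$$L=\frac{I_2}{24(4g+1)},\qquad Q=-6gL,\qquad M=hL^3,\qquad Z=2zL^3 .$$

Equations (1) and (2) become

$$\begin{gathered}I_4=4Q^2,\qquad I_2=24L-16Q,\qquad L\,I_{10}=2^{12}M^2,\\ I_6=-24Q^3+32LQ^2+2304M,\\ Z^2=50000M^2-8LM(125Q^2-225QL+108L^2)+LQ^3(Q-L)^2 .\end{gathered}\tag{8}$$

A meromorphic function with holomorphic square is holomorphic. So (8) shows successively that Q, L, M, Z are holomorphic.

A change of sextic model multiplies (Q,L,M,Z) by (k,k,k³,k³) and I₁₀ by k⁵, for some nonvanishing k. We draw two conclusions:

* g, h, z are holomorphic on the open set {L ≠ 0} of Y⁰;
* Q²M/I₁₀ is holomorphic on all of Y⁰.

### Their values on the pencil

Evaluate Q, L, M on the models F_λ. The results are single-valued functions of λ, because the identification in §5 is unique up to sign. To see this uniqueness, note that the automorphisms of the polarized family A_t over the universal cover of B° form a finite group normalized by Γ_E. That group is centralized by a finite index subgroup of SL₂(O). It therefore consists of scalars, and equals {±1}.

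By (8), the functions Q, L, M are bounded near λ = 0, 1, 32/27. Also I_{2j}(F_λ)/λ^{2j} → I_{2j}(F_∞) as λ → ∞. Hence Q, L, M are polynomials in λ, of degrees at most 2, 2, 6.

For a sextic Σa_ix^i one has I₂ = 6a₃²−16a₂a₄+40a₁a₅−240a₀a₆. So (7) gives

$$I_2=512-256\lambda-120\lambda^2 .$$

Next,

$$\Phi(\varphi x)-\Phi(\varphi^{-1}x)=4x(x-\varphi)(x-\varphi^{-1}).$$

The resultant of the two cubics is therefore ±64Φ(0)Φ(1)Φ(φ²) = ±64λ(1−λ)². Thus

$$I_{10}=2^{12}P^2,\qquad P=\lambda^2(1-\lambda)^2(32-27\lambda).$$

By (8), L = ℓ² and M = ℓP for a polynomial ℓ = ℓ₀+ℓ₁λ. We determine ℓ from three special sextics, using the root formulas above.

| λ | sextic | I₂ | I₄ | possible values of L |
|---|---|---|---|---|
| 0 | x²(x−2φ)²(x−2φ⁻¹)² | 512 | 128² | 64 or −64/3 |
| 1 | (x−φ)²(x−φ⁻¹)²(x−φ³)(x−φ⁻³) | 136 | 10² | 9 or 7/3 |
| ∞ | x⁶−2√5x³+1 | −120 | 90² | 25 or −35 |

The last column is (I₂ ± 8√I₄)/24. It lists the possibilities for ℓ₀², (ℓ₀+ℓ₁)² and ℓ₁² respectively.

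In either case ℓ₀+ℓ₁ is real. The possible imaginary values of ℓ₀ and ℓ₁ cannot cancel, so ℓ₀ = ±8 and ℓ₁ = ±5. The middle row then forces ℓ = ±(8−5λ). From I₂ = 24L−16Q we get Q = 45λ²−104λ+64.

The root formula gives I₆(F_∞) = −255960. By (8) this must equal −567000 ± 311040, with the same sign as in ℓ. So the sign is +, and

$$g=-\frac{45\lambda^2-104\lambda+64}{6(8-5\lambda)^2},\qquad h=\frac{\lambda^2(1-\lambda)^2(32-27\lambda)}{(8-5\lambda)^5}.$$

Since u = 8/(8−5λ), these are the formulas for g and h in Theorem C(2). Substituting them in (1) gives

$$z^2=\frac{u^2(u-1)^2(13u^3-118u^2+345u-320)^2}{128000},$$

which completes the proof of C(2).

### The embedding

On B, the function L vanishes only at λ = 8/5, that is, at t = 5/3. At t = 0 it has the value 25 on the model F_∞. So g, h, z are holomorphic near 𝒫(B∖{5/3}), and u is a global coordinate on B∖{5/3}.

Put n = 30g+9. On the pencil we have u² = 5u−n. The formulas of C(2) expand to

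$$200000\,h=-63u^5+705u^4-2965u^3+5795u^2-5200u+1728,$$

$$\pm160\sqrt5\,z=13u^5-131u^4+463u^3-665u^2+320u .$$

Reducing with u² = 5u−n gives

$$200000\,h=(-63n^2+640n-1600)\,u+r_1(n),$$

$$\pm160\sqrt5\,z=(13n^2-128n+320)\,u+r_2(n),$$

for polynomials r₁, r₂.

The two coefficients of u are coprime in C[n]. Indeed, the first plus five times the second is 2n², and neither vanishes at n = 0. Therefore u is the pullback of a polynomial in g, h, z. It follows that 𝒫 is injective and immersive on B∖{5/3}.

The point t = 5/3 is distinguished from all others by the vanishing of L. The holomorphic function Q²M/I₁₀ pulls back to 2⁻¹²Q²(8−5λ)/P. This has a simple zero at λ = 8/5, because Q(8/5) = 64/5 and P(8/5) ≠ 0. So 𝒫 is immersive there too.

At each of λ = 0, 1, 32/27, the sextic F_λ has double roots and no root of higher multiplicity. For the first two values this is in the table. For the third, Φ = (v−2/3)²(v−8/3). The limit curves are thus irreducible and nodal. So the Jacobians leave every compact subset of the moduli space as t approaches a puncture, and 𝒫 is proper.

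A proper injective immersion is a closed embedding. ∎

**Remark.** The action of O cannot be forgotten in Theorem C(3). We have

$$-63n^2+640n-1600=-(7n-40)(9n-40).$$

For n = 40/7 or n = 40/9, the two roots of u²−5u+n therefore give the same values of g and h. By (2), they are distinct members of the pencil whose surfaces A_t are isomorphic as principally polarized abelian surfaces.
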